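\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Short products and the joint spectral radius]
{Short products and the joint spectral radius:\\ Bochi's inequality with lengths $d$ and $d^{3/2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bochi proved that the joint spectral radius of a bounded set of complex $d\times d$ matrices is at most a constant times the largest normalized spectral radius of a product of length at most $k$, where the constant and $k$ depend only on $d$. We show that length $O(d^{3/2})$ suffices for a constant polynomial in $d$, and length $O(d^{3/2}\log d)$ for the constant $2$. The best previous bounds, due to Breuillard, were $O(d^3)$ and $O(d^3\log d)$. We also show that the least admissible length is exactly $k=d$, which answers Bochi's question. Finally, we lower the constant in Bochi's norm inequality from superexponential to quadratic in $d$.
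\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a non-empty bounded subset of $M_d=M_d(\C)$, and let $\Sigma^n$ be the set of products of $n$ elements of $\Sigma$. Write $\rho(A)$ for the spectral radius of $A$. Given a norm on $\C^d$, let $\|\Sigma\|$ be the supremum of the operator norms of the elements of $\Sigma$. Put
\[
\RR(\Sigma)=\lim_{n\to\infty}\|\Sigma^n\|^{1/n},
\qquad
\rho_k(\Sigma)=\max_{1\le j\le k}\ \sup_{A\in\Sigma^j}\rho(A)^{1/j},
\]
where $k\ge1$ is real. The number $\RR(\Sigma)$ is the joint spectral radius \cite{RS}. Clearly $\rho_k(\Sigma)\le\RR(\Sigma)$. Bochi \cite[Theorems A and B]{Bo} proved that there are $C_1$, $C_2$ and $k$, depending only on $d$, such that for every $\Sigma$ and every norm
\begin{align}
\|\Sigma^d\|&\le C_1\,\RR(\Sigma)\,\|\Sigma\|^{d-1},\tag{A}\label{A}\\
\RR(\Sigma)&\le C_2\,\rho_k(\Sigma).\tag{B}\label{B}
\end{align}
Inequality \eqref{B} is a uniform version of the Berger--Wang formula $\RR=\sup_k\rho_k$.

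\subsection*{Previous results}
To our knowledge, the best previous bounds are the following.

\emph{Inequality \eqref{B} with a good constant.} Breuillard \cite[Theorem 5]{Br} proved \eqref{B} with $k=2d^3$ and $C_2=2^8d^5$. Let $N_2(d)$ be the least $k$ for which \eqref{B} holds with $C_2=2$. He obtained $d\le N_2(d)=O(d^3\log d)$ and asked how sharp the exponent $3$ is.

\emph{Inequality \eqref{B} with an arbitrary constant.} Bochi obtained $k=2^d-1$, and $k=2$ for $d=2$. He asked for the least $k$, and whether one can take $k=d$. Breuillard \cite{Br} showed that one can take $k=\ell(d)$, the least length such that, for every set of $d\times d$ matrices, the products of at most that length span the algebra generated by the set. Shitov \cite{Sh} proved $\ell(d)\le 2d\log_2d+4d$, and Sprung \cite{Sp} improved the lower order term.

\emph{Inequality \eqref{A}.} Bochi's argument gives a constant $C_1$ of size roughly $d^{3d/2}$; see \cite{Ko,Br}. The recent product bound of Colbrook and Stepaniants \cite[Theorem 2.1]{CS} also gives a superexponential constant. Breuillard \cite[Theorem 6]{Br} obtained a polynomial constant by using longer products: $\|\Sigma^n\|\le2^7d^4\,\RR(\Sigma)\|\Sigma\|^{n-1}$ for $n=2d^2$.

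\subsection*{New results}
Our main theorem halves Breuillard's exponent.

\begin{theorem}\label{t.main}
For every $d\ge1$ and every non-empty bounded $\Sigma\subset M_d$,
\[
\RR(\Sigma)\le 2^{10}d^{21}\,\rho_k(\Sigma),\qquad k=20\,d^{3/2}.
\]
\end{theorem}

\begin{corollary}\label{c.main}
For every integer $p\ge1$, inequality \eqref{B} holds with $k=20p\,d^{3/2}$ and $C_2=(2^{10}d^{21})^{1/p}$. In particular it holds with $k=140\,d^{3/2}$ and $C_2=3d^3$, and
\[
N_2(d)\le 20\,d^{3/2}\,\lceil 10+21\log_2d\rceil .
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{t.main} to $\Sigma^p$, and use $\RR(\Sigma^p)=\RR(\Sigma)^p$ and $\rho_k(\Sigma^p)\le\rho_{pk}(\Sigma)^p$. Then take $p=7$ and $p=\lceil10+21\log_2d\rceil$.
\end{proof}

The pair $(k,C_2)=(140d^{3/2},3d^3)$ improves both entries of Breuillard's pair for all $d\ge17$. The next theorem answers Bochi's question.

\begin{theorem}\label{t.d}
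For every $d$ there is a constant $C_2$ such that \eqref{B} holds with $k=d$. No constant works for any $k<d$.
\end{theorem}

Theorem~\ref{t.d} follows by compactness from a theorem of Ufnarovskii \cite{Uf}, which does not seem to have been applied to this problem before. The lower bound $k\ge d$ is in \cite{Br}.

\begin{theorem}\label{t.norm}
For every non-empty bounded $\Sigma\subset M_d$ and every norm on $\C^d$,
\[
\|\Sigma^d\|\le\bigl(\|\Sigma\|+d\,\RR(\Sigma)\bigr)^d-\|\Sigma\|^d .
\]
The best constant in \eqref{A} satisfies $d\le C_1\le d^2/\log2$.
\end{theorem}

Section~\ref{s.idem} gives a negative answer to a second question of Breuillard, about idempotents.

We do not determine the order of $N_2(d)$, which now lies between $d$ and $d^{3/2}\log d$. Also, our proof of Theorem~\ref{t.d} gives no explicit constant.

\subsection*{Outline of the proof of Theorem~\ref{t.main}}
As in \cite{Br}, we work with traces and with linear combinations of products. Here, however, the coefficients are matrices of size $s=\lfloor\sqrt d\rfloor$.

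Suppose that all products of length $O(sd)$ have small trace. Schwarz's lemma, applied to a determinant, shows that $I-Y$ is invertible for every $Y$ in a large ball of such combinations (Lemma~\ref{l.inv}). The action of a long product on any \emph{one} vector can be reproduced by a combination dominated by short products, at a cost $d^{O(d)}$ (Lemma~\ref{l.short}). Applying this to an eigenvector bounds the trace of $(I-Y)^{-1}$ against long products. On the other hand, some long product has a large trace (Lemma~\ref{l.norm}). A quantitative variant of an argument of Razmyslov shows that coefficients of size $\sqrt d$ suffice to detect this in a Taylor coefficient of $(I-Y)^{-1}$ of order at least $d/2-1$ (Lemma~\ref{l.raz}). This contradicts Cauchy's estimate.

\section{Normalization}\label{s.norm}

Theorems~\ref{t.main} and~\ref{t.d} are trivial if $d=1$ or $\RR(\Sigma)=0$. Passing to the closure of $\Sigma$ changes neither $\RR$ nor $\rho_k$. So in Sections~\ref{s.norm}--\ref{s.d} we assume that $d\ge2$, that $\Sigma$ is compact and that $\RR(\Sigma)>0$. In these sections $\|\cdot\|$ is the Euclidean norm or its operator norm, and
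\[
m=2d^3 .
\]

Given matrices $A_1,\dots,A_g$ and a word $w=i_1\cdots i_n$ in the letters $1,\dots,g$, put $|w|=n$ and $A_w=A_{i_1}\cdots A_{i_n}$. The empty word gives $I$. A \emph{unit form of degree $n$} is a matrix
\[
\sum_{|w|=n}c_wA_w\qquad\text{with}\qquad\sum_{|w|=n}|c_w|^2\le1 .
\]
Define a linear map $\Phi\colon M_d\to M_d$ by $\Phi(X)=\sum_iA_i^*XA_i$. Then $\Phi^n(X)=\sum_{|w|=n}A_w^*XA_w$. Hence the trace of $\Phi^n$, as an operator on $M_d$, is
\[
t_n=\sum_{|w|=n}|\tr A_w|^2 .
\]

\begin{lemma}\label{l.norm}
After conjugating $\Sigma$ and multiplying it by a positive scalar, there are $A_1,\dots,A_g\in\Sigma$, with $g\le d^2$, such that:
\begin{enumerate}
\item[(a)] $\rho(\Phi)=2^{-1/m}$ and $\RR(\Sigma)\le d$;
\item[(b)] $\sum_iA_i^*A_i\le I$;
\item[(c)] $|\tr(WA_u)|\ge\frac12d^{-d}$ for some word $u$ of length $d$ and some unit form $W$ of degree at most $m-d$.
\end{enumerate}
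\end{lemma}

\begin{proof}
Among the bases of the linear span of $\Sigma$ that consist of elements of $\Sigma$, choose one, $A_1,\dots,A_g$, whose determinant with respect to a fixed basis has maximal modulus. By Cramer's rule, every element of $\Sigma$ is $\sum c_iA_i$ with all $|c_i|\le1$. So every element of $\Sigma^n$ is $\sum_{|w|=n}c_wA_w$ with all $|c_w|\le1$. By Cauchy--Schwarz,
\[
\|\Sigma^n\|^2\le g^n\|\Phi^n(I)\|,\qquad\text{and hence}\qquad \RR(\Sigma)^2\le d^2\rho(\Phi).
\]
In particular $\rho(\Phi)>0$, and rescaling gives (a).

The series $G=\sum_{n\ge0}\Phi^n(I)$ now converges. It satisfies $G\ge I$ and $\Phi(G)\le G$. The conjugation $A\mapsto G^{1/2}AG^{-1/2}$ gives (b) and preserves (a).

For (c) we use the standard Fej\'er kernel argument for power sums; see \cite[Chapter 5]{Mo}. Let $\lambda_1,\dots,\lambda_{d^2}$ be the eigenvalues of $\Phi$, with $|\lambda_1|=\rho(\Phi)$. Put $z_j=(\lambda_j/\lambda_1)^d$ and $J=2d^2$. The harmonic function
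\[
\varphi(z)=\operatorname{Re}\sum_{k=1}^J\Bigl(1-\frac k{J+1}\Bigr)z^k
\]
is at least $-\frac12$ on the closed unit disc, because the Fej\'er kernel is non-negative. Its coefficients are positive and add up to $\varphi(1)=J/2$. Since $z_1=1$,
\[
\sum_j\varphi(z_j)\ge \frac J2-\frac{d^2-1}2\ge\frac J4 .
\]
Therefore $|\sum_jz_j^k|\ge\frac12$ for some $1\le k\le J$. For $n=kd$ we have $d\le n\le m$ and $t_n\ge\frac12\rho(\Phi)^n\ge\frac14$. There are at most $d^{2d}$ words of length $d$, so one of them, $u$, satisfies
\[
\sum_{|v|=n-d}|\tr(A_vA_u)|^2\ge\tfrac14d^{-2d}.
\]
Take $W=\sum c_vA_v$, where $(c_v)$ is the unit vector proportional to $\bigl(\overline{\tr(A_vA_u)}\bigr)_v$.
\end{proof}

\section{Three lemmas}

In the first two lemmas, $A_1,\dots,A_g\in M_d$ satisfy $g\le d^2$ and $\sum A_i^*A_i\le I$. In particular $\|A_w\|\le1$ for every word $w$. Put
\[
r=2d,\qquad Q=8d^{13/2},\qquad \Gamma=4Q^{d-1}.
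\]

\subsection{Small traces give invertibility}
We say that $Y\in M_s\otimes M_d$ has \emph{weight at most $L$} if it can be written as a possibly infinite sum over non-empty words
\[
Y=\sum_{|w|\ge1}C_w\otimes A_w,\qquad C_w\in M_s,\qquad \sum_w\|C_w\|\,r^{|w|}\le L .
\]

\begin{lemma}\label{l.inv}
Let $L\ge1$ and $\eps=1/(2L)$, and let $K$ satisfy $r^K\ge2(2+2L)^{sd}$. Suppose that
\begin{equation}\label{e.small}
|\tr A_w|\le d\,\eps^{|w|}\qquad\text{whenever }1\le|w|\le K .
\end{equation}
Then $I-Y$ is invertible for every $Y\in M_s\otimes M_d$ of weight at most $L$.
\end{lemma}

\begin{proof}
Put $Y(z)=\sum_wz^{|w|}C_w\otimes A_w$ and $D(z)=\det(I-Y(z))$. On the disc $|z|<r$ these functions are holomorphic, with $\|Y(z)\|\le L$ and $|D(z)|\le(1+L)^{sd}$. Near $z=0$,
\[
-\log D(z)=\sum_{j\ge1}\frac1j\sum_{w_1,\dots,w_j}z^{|w_1|+\dots+|w_j|}\,
\tr(C_{w_1}\cdots C_{w_j})\,\tr A_{w_1\cdots w_j}.
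\]
Let $h(z)$ be the polynomial formed by the terms of degree at most $K$. By \eqref{e.small}, for $|z|\le r$,
\[
|h(z)|\le sd\sum_{j\ge1}\frac1j\Bigl(\sum_w\|C_w\|(\eps r)^{|w|}\Bigr)^j
\le sd\sum_{j\ge1}\frac{(\eps L)^j}j=sd\log2 .
\]
So $De^h-1$ is bounded by $2(2+2L)^{sd}\le r^K$ on the disc $|z|<r$. It vanishes at $0$ to order greater than $K$. Schwarz's lemma gives $|D(1)e^{h(1)}-1|<1$. Hence $D(1)\ne0$.
\end{proof}

\subsection{Shortening the action on one vector}
The next proof caps the large ratios in a diagonal change of norm. The same device is used in \cite[Section 2]{CS}.

\begin{lemma}\label{l.short}
Let $P$ be a unit form of degree at most $m$, and let $x\in\C^d$. There are scalars $b_w$, indexed by all words including the empty one, such that
\[
Px=\sum_wb_wA_wx,\qquad\sum_w|b_w|\,r^{|w|}\le\Gamma .
\]
\end{lemma}

\begin{proof}
We may assume $x\ne0$. Let $T=2dr=4d^2$, so that $Q=m\,d^{3/2}\,T$. Let $\mathcal H$ be the Hilbert space of families $b=(b_w)$ with $\|b\|_{\mathcal H}^2=\sum|b_w|^2T^{2|w|}<\infty$. By Cauchy--Schwarz,
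\begin{equation}\label{e.cs}
\sum_w|b_w|r^{|w|}\le\Bigl(\sum_{n\ge0}g^n(r/T)^{2n}\Bigr)^{1/2}\|b\|_{\mathcal H}\le\sqrt{4/3}\;\|b\|_{\mathcal H}.
\end{equation}
Thus $b\mapsto\sum b_wA_wx$ is a bounded map from $\mathcal H$ onto the subspace $V$ spanned by the vectors $A_wx$. This subspace is invariant under every $A_i$. Let $|\cdot|$ be the quotient Hilbert norm on $V$. Then $|x|\le1$. Prefixing the letter $i$ to every word shows that $|A_iy|\le T|y|$ for $y\in V$. Since $e\sqrt{4/3}<4$, by \eqref{e.cs} it suffices to prove
\begin{equation}\label{e.goal}
|Py|\le e\,Q^{d-1}|y|\qquad(y\in V).
\end{equation}

Choose a basis of $V$ that is orthonormal for $|\cdot|$ and orthogonal for $\|\cdot\|$. Order it so that the Euclidean lengths of its vectors are $\lambda_1\le\dots\le\lambda_n$, where $n=\dim V\le d$. From now on regard the $A_i$ and $P$ as $n\times n$ matrices in this basis. For a $g$-tuple $X=(X_i)$ of such matrices, put
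\[
\nu(X)=\sup_{|y|=1}\Bigl(\sum_i|X_iy|^2\Bigr)^{1/2}.
\]
This is a norm on tuples, and it is invariant under simultaneous unitary conjugation. Let $\Lambda=\diag(\lambda_a)$ and $A_i'=\Lambda A_i\Lambda^{-1}$. Since $\|y\|=|\Lambda y|$, the hypothesis on the $A_i$ gives $\nu(A')\le1$.

Define $\mu_1=1$ and $\mu_{a+1}/\mu_a=\min(\lambda_{a+1}/\lambda_a,\,Q)$. Put $\Delta=\diag(\mu_a)$ and $h_a=\log(\lambda_a/\mu_a)$. The sequence $(h_a)$ is non-decreasing, and
\begin{equation}\label{e.cap}
h_b>h_a\quad\Longrightarrow\quad\mu_b/\mu_a\ge Q .
\end{equation}
The matrices $A_i''=\Delta A_i\Delta^{-1}$ have entries
\[
(A_i'')_{ab}=\frac{\mu_a}{\mu_b}(A_i)_{ab}=e^{h_b-h_a}(A_i')_{ab}.
\]
Compare them with the matrices $X_i$ whose entries are $e^{-|h_b-h_a|}(A_i')_{ab}$. If $U_\xi$ is the diagonal unitary matrix with entries $\exp(\sqrt{-1}\,\xi h_a)$, then
\[
X_i=\int_{-\infty}^{\infty}U_\xi A_i'U_\xi^*\,\frac{d\xi}{\pi(1+\xi^2)} .
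\]
Hence $\nu(X)\le1$. The $(a,b)$ entry of $A_i''-X_i$ is zero if $h_b\le h_a$. Otherwise its modulus is at most $|(A_i'')_{ab}|$, which is at most $|(A_i)_{ab}|/Q$ by \eqref{e.cap}. Each column of $A_i$ has norm at most $T$, so
\[
\nu(A''-X)\le\frac1Q\Bigl(\sum_{i,a,b}|(A_i)_{ab}|^2\Bigr)^{1/2}\le\frac{\sqrt{gd}\;T}{Q}\le\frac1m .
\]
Thus $\nu(A'')\le1+1/m$. If $P$ has degree $j\le m$, then Cauchy--Schwarz gives
\[
|\Delta P\Delta^{-1}y|\le\Bigl(\sum_{|w|=j}|A_w''y|^2\Bigr)^{1/2}\le(1+1/m)^j|y|\le e|y| .
\]
The condition number of $\Delta$ is $\mu_n\le Q^{d-1}$, and \eqref{e.goal} follows.
\end{proof}

\subsection{Symmetrizing with few colours}
The next lemma is a quantitative, many-colour variant of the argument behind Razmyslov's quadratic bound in the Nagata--Higman theorem \cite{Ra}; see \cite[Section 2]{Go} for an exposition of that argument. The idea borrowed from it is that all $n$-cycles have the same sign, so that the rows and the columns of a Young diagram can be used in the same way.

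For a subset $\Omega\subset\{1,\dots,n\}$ and a colouring $c\colon\Omega\to\{1,\dots,s\}$, let $H_c\subset S_n$ be the group of permutations that preserve each colour class and fix every point outside $\Omega$. Permutations are composed from right to left.

\begin{lemma}\label{l.raz}
Let $F\colon S_n\to\C$ be a non-zero function supported on the $n$-cycles, and let $s=\lfloor\sqrt n\rfloor$. There are a set $\Omega$ with $|\Omega|\ge n/2$, a colouring $c\colon\Omega\to\{1,\dots,s\}$ and an $n$-cycle $\tau$ such that
\[
\Bigl|\sum_{p\in H_c}F(\tau p)\Bigr|\ge\frac{\|F\|_\infty}{n!}.
\]
\end{lemma}

\begin{proof}
Let $S_n$ act unitarily on $\ell^2(S_n)$ by $(pF)(\sigma)=F(\sigma p)$. Split $\{1,\dots,n\}$ into two sets $\Omega_1,\Omega_2$, and give them colourings $c_1,c_2$ with at most $s$ colours each. The elements
\[
\Pi_1=\frac1{|H_{c_1}|}\sum_{p\in H_{c_1}}p,\qquad
\Pi_2=\frac1{|H_{c_2}|}\sum_{p\in H_{c_2}}\sgn(p)\,p
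\]
of the group algebra act as commuting orthogonal projections, and neither increases the supremum norm. Call a projection of the form $\Pi_1\Pi_2$ \emph{admissible}. Conjugates of admissible projections by elements of $S_n$ are admissible.

Let $S^\lambda$ be the irreducible representation attached to a partition $\lambda$ of $n$. Since $(s+1)^2>n$, the diagram of $\lambda$ does not contain the cell $(s+1,s+1)$. So it can be built by adding its first $s$ rows one at a time, and then adding the remaining parts of its first $s$ columns one at a time. Take these rows as the colour classes of $c_1$, and these parts of columns as the colour classes of $c_2$. By Pieri's rules \cite[I.5 and I.7]{Ma}, $S^\lambda$ occurs in the representation induced from the character $1\otimes\sgn$ of $H_{c_1}\times H_{c_2}$. By Frobenius reciprocity, the corresponding admissible projection $\Pi_\lambda$ is non-zero on $S^\lambda$.

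Let $Z_\lambda$ be the average of the conjugates of $\Pi_\lambda$. It is central and positive semidefinite. Taking traces shows that it acts on $S^\lambda$ as a scalar at least $1/\dim S^\lambda$. Hence $\sum_\lambda(\dim S^\lambda)Z_\lambda\ge I$ on $\ell^2(S_n)$. Since $\sum_\lambda\dim S^\lambda\le n!$, some admissible $\Pi=\Pi_1\Pi_2$ satisfies
\[
\|\Pi F\|_2^2=\langle\Pi F,F\rangle\ge\|F\|_2^2/n! .
\]
It follows that, for both $i=1$ and $i=2$,
\[
\|\Pi_iF\|_\infty\ge\|\Pi F\|_\infty\ge\|F\|_\infty/n! .
\]

Choose $i$ with $|\Omega_i|\ge n/2$, and put $\Omega=\Omega_i$ and $c=c_i$. For some $\tau\in S_n$ we have
\[
\Bigl|\sum_{p\in H_c}\chi(p)F(\tau p)\Bigr|\ge\|F\|_\infty/n!,
\]
where $\chi$ is the trivial character or the sign. The left side depends only on the coset $\tau H_c$, and this coset meets the support of $F$. So we may take $\tau$ to be an $n$-cycle. Then $F(\tau p)\ne0$ forces $p$ to be even, and the factor $\chi(p)$ can be dropped.
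\end{proof}

\section{Proof of Theorem~\ref{t.main}}

Normalize $\Sigma$ as in Lemma~\ref{l.norm}, and put
\[
s=\lfloor\sqrt d\rfloor,\qquad M=2^9d^{19},\qquad L=dM,\qquad
\eps=\frac1{2L}=2^{-10}d^{-20},\qquad K=20d^{3/2}.
\]
It suffices to show that \eqref{e.small} fails. Indeed, if $|\tr A_w|>d\eps^{|w|}$ and $1\le|w|\le K$, then $\rho(A_w)>\eps^{|w|}$. By Lemma~\ref{l.norm}(a) this gives $\rho_K(\Sigma)>\eps\ge\eps\RR(\Sigma)/d$, which is the theorem.

So assume \eqref{e.small}. Since $4+4L\le(2d)^{20}=r^{20}$, we have $2(2+2L)^{sd}\le r^{20sd}\le r^K$. By Lemma~\ref{l.inv},
\begin{equation}\label{e.inv}
I-Y\text{ is invertible for every }Y\in M_s\otimes M_d\text{ of weight at most }dM .
\end{equation}

\subsection*{Step 1: cutting a large trace into pieces}
Take $W$ and $u=u_1\cdots u_d$ from Lemma~\ref{l.norm}(c). Put $B_1=WA_{u_1}$, and $B_i=A_{u_i}$ for $2\le i\le d$. Define $F\colon S_d\to\C$ by
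\[
F(\sigma)=\tr\bigl(B_1B_{\sigma(1)}B_{\sigma^2(1)}\cdots B_{\sigma^{d-1}(1)}\bigr)
\]
if $\sigma$ is a $d$-cycle, and $F(\sigma)=0$ otherwise. Then $\|F\|_\infty\ge\frac12d^{-d}$. Lemma~\ref{l.raz} gives a set $\Omega$ with $q=|\Omega|\ge d/2$, a colouring $c\colon\Omega\to\{1,\dots,s\}$ and a $d$-cycle $\tau$ such that
\begin{equation}\label{e.lower}
\gamma=\sum_{p\in H_c}F(\tau p)\qquad\text{satisfies}\qquad|\gamma|\ge\tfrac12d^{-2d}.
\end{equation}

For $i\in\Omega$, let $\ell_i\ge1$ be the least integer with $\tau^{\ell_i}(i)\in\Omega$, and put $f(i)=\tau^{\ell_i}(i)$. Then $f$ is a permutation of $\Omega$. Call the sequence $\tau(i),\tau^2(i),\dots,f(i)$ the \emph{arc of $i$}. The arcs partition $\{1,\dots,d\}$. Put
\[
P_i=B_{\tau(i)}B_{\tau^2(i)}\cdots B_{f(i)},\qquad
\widehat P_i=E_{c(i),\,c(f(i))}\otimes P_i\in M_s\otimes M_d,
\]
where the $E_{\alpha\beta}$ are the matrix units. Let $o\in\Omega$ be the point whose arc contains $1$. For $i\ne o$ we have $P_i=A_w$ for a word $w$ of length $\ell_i$. The remaining piece has the form $P_o=PA_j$, where $j$ is a letter and $P=A_vWA_{v'}$ is a unit form of degree at most $m$.

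Let $\zeta=(\zeta_i)_{i\in\Omega\setminus\{o\}}$ range over the closed polydisc $|\zeta_i|\le Mr^{-\ell_i}$. The matrix
\[
Y_\zeta=\sum_{i\ne o}\zeta_i\widehat P_i
\]
has weight at most $(d-1)M$. By \eqref{e.inv}, the function
\[
\psi(\zeta)=\tr\bigl(\widehat P_o\,(I-Y_\zeta)^{-1}\bigr)
\]
is holomorphic on a neighbourhood of this polydisc. (If $q=1$, there are no variables and $\psi$ is a constant.)

\subsection*{Step 2: $\gamma$ is a Taylor coefficient of $\psi$}
Expand $(I-Y_\zeta)^{-1}$ as a geometric series near $\zeta=0$. The coefficient of $\prod_{i\ne o}\zeta_i$ in $\psi$ is
\[
\sum_\pi\tr\bigl(\widehat P_o\widehat P_{\pi(o)}\cdots\widehat P_{\pi^{q-1}(o)}\bigr),
\]
where $\pi$ runs over the $q$-cycles on $\Omega$. Because of the matrix units, a term vanishes unless $c(\pi(i))=c(f(i))$ for all $i\in\Omega$. This condition says that $\pi=pf$ for a unique $p\in H_c$. When it holds, the term equals $\tr(P_oP_{\pi(o)}\cdots P_{\pi^{q-1}(o)})$.

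Now let $p\in H_c$ be arbitrary, and put $\pi=pf$. The permutation $\tau p$ agrees with $\tau$ outside $\Omega$, so it runs along each arc as $\tau$ does. It sends the last point $f(i)$ of the arc of $i$ to $\tau(\pi(i))$, the first point of the arc of $\pi(i)$. Hence $\tau p$ is a $d$-cycle exactly when $\pi$ is a $q$-cycle, and in that case
\[
F(\tau p)=\tr(P_oP_{\pi(o)}\cdots P_{\pi^{q-1}(o)}).
\]
So the coefficient of $\prod_{i\ne o}\zeta_i$ in $\psi$ is $\gamma$.

\subsection*{Step 3: an upper bound for $\psi$}
Fix $\zeta$ in the polydisc. Put $\alpha=c(o)$ and $\beta=c(f(o))$, and let $X\in M_d$ be the $(\beta,\alpha)$ block of $(I-Y_\zeta)^{-1}$. Then $\psi(\zeta)=\tr(XP_o)$. We claim that $\rho(XP_o)<r\Gamma/M$.

Suppose instead that $XP_oy=\lambda y$, with $y\ne0$ and $|\lambda|\ge r\Gamma/M$. Apply Lemma~\ref{l.short} to $P$ and $x=A_jy$, and put
\[
Z=\lambda^{-1}\sum_wb_wA_wA_j .
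\]
Then $Zy=\lambda^{-1}P_oy$, so $XZy=y$. The matrix $(I-Y_\zeta)^{-1}(E_{\alpha\beta}\otimes Z)$ is zero outside block column $\beta$, and its $(\beta,\beta)$ block is $XZ$. Therefore
\[
\det(I-Y_\zeta-E_{\alpha\beta}\otimes Z)=\det(I-Y_\zeta)\,\det(I-XZ)=0 .
\]
But $E_{\alpha\beta}\otimes Z$ has weight at most $r\Gamma/|\lambda|\le M$. So $Y_\zeta+E_{\alpha\beta}\otimes Z$ has weight at most $dM$, contradicting \eqref{e.inv}. This proves the claim. Consequently $|\psi|\le dr\Gamma/M$ on the polydisc.

\subsection*{Step 4: conclusion}
We have $\sum_{i\ne o}\ell_i\le d-1$ and $q\ge d/2$. By Steps 2 and 3 and Cauchy's estimate,
\[
|\gamma|\le\frac{dr\Gamma}M\prod_{i\ne o}\frac{r^{\ell_i}}M\le d\,\Gamma\,r^dM^{-d/2}.
\]
Combine this with \eqref{e.lower}, $\Gamma=4Q^{d-1}$ and $8d\le Q$. We get
\[
M^{d/2}\le 8d\,Q^{d-1}(d^2r)^d\le(d^2rQ)^d=\bigl(16\,d^{19/2}\bigr)^d .
\]
Thus $M\le2^8d^{19}$, contrary to the choice $M=2^9d^{19}$. So \eqref{e.small} fails, and Theorem~\ref{t.main} is proved.\qed

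\section{Proof of Theorem~\ref{t.d}}\label{s.d}

The following statement was conjectured by Shestakov and proved by Ufnarovskii \cite{Uf}. For completeness we include the known short proof by a minimal infinite word; see \cite{BBL} for this method.

\begin{lemma}[Ufnarovskii]\label{l.uf}
Let $A_1,\dots,A_g\in M_d$. If $A_w$ is nilpotent whenever $1\le|w|\le d$, then $A_w=0$ for all sufficiently long words $w$.
\end{lemma}

\begin{proof}
Suppose not. Then some standard basis row vector $x$ satisfies $xA_w\ne0$ for arbitrarily long words $w$. Call a right-infinite word \emph{alive} if $xA_v\ne0$ for each of its prefixes $v$. The set of alive words is compact in the product topology, and it is non-empty by K\"onig's lemma. Let $U$ be its lexicographically least element. For $0\le i\le d$, write $U=v_iU_i$ with $|v_i|=i$.

The tails $U_0,\dots,U_d$ are distinct. Indeed, if $U_i=U_j$ with $i<j$, then $U_i=www\cdots$ with $|w|=j-i\le d$. So $xA_{v_i}A_w^n\ne0$ for all $n$, although $A_w$ is nilpotent.

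There is a non-trivial linear relation $\sum_{i=0}^dc_i\,xA_{v_i}=0$. Among the indices with $c_i\ne0$, let $j$ be the one with the least tail. For each other such index $i$ we have $v_iU_j<v_iU_i=U$, so $v_iU_j$ is not alive. Hence, for a sufficiently long prefix $t$ of $U_j$, we have $xA_{v_i}A_t=0$ for all these $i$. Multiplying the relation by $A_t$ gives $xA_{v_j}A_t=0$. This is impossible, since $v_jt$ is a prefix of $U$.
\end{proof}

Suppose that no constant works in \eqref{B} with $k=d$. Then there are compact sets $\Sigma_n$ with $\RR(\Sigma_n)>0$ and $\rho_d(\Sigma_n)/\RR(\Sigma_n)\to0$. Normalize each of them by Lemma~\ref{l.norm}. Then $\RR(\Sigma_n)\le d$, so $\rho_d(\Sigma_n)\to0$. Pad the resulting tuples with zero matrices so that each has $d^2$ entries.

By Lemma~\ref{l.norm}(b), a subsequence of these tuples converges to some $(A_1,\dots,A_{d^2})$. The spectral radius of a single operator is continuous. Hence, for the limit tuple, $\rho(\Phi)=2^{-1/m}$, and $A_w$ is nilpotent whenever $1\le|w|\le d$. By Lemma~\ref{l.uf}, $\Phi$ is nilpotent. This is a contradiction.

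For sharpness take $\Sigma=\{E_{12},E_{23},\dots,E_{d-1,d},E_{d1}\}$, as in \cite{Br}. It has $\RR(\Sigma)=1$. Every product of fewer than $d$ of its elements is zero or an off-diagonal matrix unit, so $\rho_k(\Sigma)=0$ for $k<d$.\qed

\section{Proof of Theorem~\ref{t.norm}}

Now $\|\cdot\|$ is an arbitrary norm on $\C^d$. Put $a=\|\Sigma\|$ and fix $t>\RR(\Sigma)$. By \cite{RS} there is a norm $|\cdot|$ with $|Ax|\le t|x|$ for all $A\in\Sigma$ and all $x$. By John's theorem (see \cite[Section 2]{Br} for the complex case), there are Hilbert norms $h_1,h_2$ with
\[
\|x\|\le h_1(x)\le\sqrt d\,\|x\|,\qquad|x|\le h_2(x)\le\sqrt d\,|x| .
\]
In particular $h_2(Ax)\le\sqrt d\,t\,h_2(x)$ for $A\in\Sigma$. Choose an $h_1$-orthonormal basis $e_1,\dots,e_d$ that is $h_2$-orthogonal, ordered so that $\lambda_k=h_2(e_k)$ is non-decreasing. Let $V_k$ be the span of $e_1,\dots,e_k$, with $V_0=0$.

Let $k\ge1$, $x\in V_k$ and $A\in\Sigma$. Let $y$ be the coordinate projection of $Ax$ to $V_{k-1}$. Then $Ax-y$ lies in the span of $e_k,\dots,e_d$, so
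\begin{equation}\label{e.flag}
\|Ax-y\|\le h_1(Ax-y)\le\frac{h_2(Ax)}{\lambda_k}\le\frac{\sqrt d\,t\,h_2(x)}{\lambda_k}\le\sqrt d\,t\,h_1(x)\le dt\,\|x\| .
\end{equation}

Let $A_1,\dots,A_d\in\Sigma$ and $\|y_0\|=1$. By \eqref{e.flag} we can choose successively $y_j\in V_{d-j}$ with $\|A_jy_{j-1}-y_j\|\le dt\|y_{j-1}\|$. Then $\|y_j\|\le(a+dt)^j$ and $y_d=0$. Hence
\begin{align*}
\|A_d\cdots A_1y_0\|&=\Bigl\|\sum_{j=1}^dA_d\cdots A_{j+1}(A_jy_{j-1}-y_j)\Bigr\|\\
&\le\sum_{j=1}^da^{d-j}\,dt\,(a+dt)^{j-1}=(a+dt)^d-a^d .
\end{align*}
Letting $t$ decrease to $\RR(\Sigma)$ proves the first assertion.

For the upper bound on $C_1$ we may assume $a=1$. Put $v=d^2\RR(\Sigma)$. Then
\[
\|\Sigma^d\|\le\min(1,e^v-1)\le v/\log2,
\]
by convexity of $e^v-1$ on $[0,\log2]$.

For the lower bound, use the Euclidean norm and $\Sigma=\{A\}$ with $A=\delta I+N$, where $N$ is the nilpotent Jordan block of size $d$ and $\delta>0$. Then $\RR(\Sigma)=\delta$ and $\|A\|\le1+\delta$, while the upper right entry of $A^d$ is $d\delta$. Letting $\delta\to0$ gives $C_1\ge d$.\qed

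\section{Breuillard's question on idempotents}\label{s.idem}

Breuillard's proof of \eqref{B} with $k=\ell(d)$ rests on the following fact \cite[Claim 1]{Br}. There is $c'(d)>0$ such that, whenever $\RR(\Sigma)=1$, the complex convex hull of $\Sigma\cup\dots\cup\Sigma^{\ell(d)}$ contains $c'(d)$ times a non-zero idempotent. Here the complex convex hull consists of the linear combinations whose coefficients have moduli adding up to $1$. He asked whether there is a polynomial bound on $c'(d)$. Such a bound would give $N_2(d)=O(d\log^2d)$, but it does not hold.

\begin{proposition}
There is an absolute constant $b>0$ such that $c'(d)\le\exp(-b\,d/\log d)$ for all large $d$.
\end{proposition}

\begin{proof}
Put $n=\lfloor d/2\rfloor$, $\ell=\ell(d)$ and $c=c'(d)$. Let $A$ be the direct sum of a Jordan block of size $n$ with eigenvalue $1$ and a nilpotent Jordan block of size $d-n\ge n$. Take $\Sigma=\{A\}$. There is then a polynomial $f$ of degree at most $\ell$, with $f(0)=0$ and with coefficients of total modulus at most $1$, such that $f(A)/c$ is a non-zero idempotent.

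On each Jordan block, an idempotent that is a polynomial in the block is $0$ or $I$. Since $f(0)=0$, our idempotent is $0$ on the nilpotent block, and so it is $I$ on the other. Thus $z^n$ divides $f$, and $(z-1)^n$ divides $f-c$. In particular $\ell\ge n$ and $c=f(1)\le1$.

Put $\delta=n/(4\ell)$. On the disc $|z-1|\le2\delta$ we have $|f(z)-c|\le2(1+2\delta)^\ell\le2e^{n/2}$. Schwarz's lemma gives $|f(1-\delta)-c|\le2(\sqrt e/2)^n$. Also $|f(1-\delta)|\le(1-\delta)^n\le e^{-n^2/(4\ell)}$. Hence
\[
c\le e^{-n^2/(4\ell)}+2(\sqrt e/2)^n .
\]
The result follows, since $\sqrt e<2$ and $\ell=O(d\log d)$ by \cite{Sh}.
\end{proof}

\end{document}
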